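\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\I}{\mathcal{I}^k}
\newcommand{\G}{\mathcal{G}}

\title{A Telescoping Proof of the Shapley-Taylor Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{interaction index} divides a model's prediction among small sets of features. Dhamdhere, Sundararajan and Agarwal proved that the Shapley-Taylor index is the only one that satisfies \emph{linearity}, \emph{dummy}, \emph{symmetry}, \emph{efficiency} and \emph{interaction distribution}.

We give a simpler proof of their theorem. The marginal contributions that define the Shapley value form a telescoping sum, and we apply this fact repeatedly. Stopping after $k$ rounds proves efficiency for every function at once, with no basis and no case analysis. Continuing to the end gives the expansion needed for uniqueness. The proof uses no outside result, and the index is never evaluated on a unanimity function.
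\end{abstract}

\section{Introduction}

\subsection{Motivation}

Attribution methods explain a prediction by assigning a share of it to each input feature. When features act jointly, one would also like to assign shares to pairs, triples and so on, up to some size $k$. The Shapley-Taylor index of~\cite{DSA} does this, and its main justification is that five axioms single it out (Theorem~2 of~\cite{DSA}).

Four of the axioms can be read off from the definition of the index. The work lies in efficiency, which asks that the shares add up to the change in the prediction. For the Shapley value, efficiency has a one-line proof by telescoping. For $k>1$, the proof in~\cite{DSA} passes to a basis of test functions and determines, case by case, which sets receive a share. We show that telescoping suffices for every $k$.

\subsection{More Related Work}

\subsubsection{Shapley Value, Shapley-Taylor Index}

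The axiomatic approach, and the idea of proving uniqueness on unanimity functions, are due to Shapley~\cite{Shapley}; see also Weber~\cite{Weber} on random orderings. Grabisch and Roubens~\cite{GR} extended the linearity, dummy and symmetry axioms to sets of players. The closest work to ours is~\cite{DSA}, from which we take the index, the theorem and the plan of the uniqueness argument. The theorem is restated in later work such as~\cite{Tsai,SHAPIQ}.

The index can also be written in terms of M\"obius coefficients, or Harsanyi dividends. This form appears in the appendix of~\cite{DSA} and is developed in~\cite{Hamilton,Ren,Lundstrom}. Section~\ref{sec:comparison} compares these routes with ours.

\subsubsection{Telescoping Identities}

Iterating a telescoping sum is a classical device. It underlies Newton's forward-difference formula, and it gives the exact remainder in truncated inclusion-exclusion, from which the Bonferroni inequalities follow. We do not claim the device as new.

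Baniecki, Biecek and Fumagalli~\cite{Meta} show, using M\"obius coefficients, that a feature's Shapley value is its main effect plus half the sum of its pairwise Shapley-Taylor indices. This is our Equation~\eqref{eq:step} for a single feature, averaged over orderings. We know of no earlier proof of the characterization by repeated telescoping.

\subsection{Model}

Let $N$ be a set of $n$ features, and fix an \emph{order of explanation} $k$ with $1\le k\le n$. A model is a function $F:2^N\to\mathbb{R}$. We write $s,t,w$ for the sizes of $S,T,W$, and $i$ for $\{i\}$.

For disjoint $S$ and $T$, the \emph{discrete derivative} is
\[
\delta_S F(T)=\sum_{W\subseteq S}(-1)^{s-w}F(T\cup W).
\]
Thus $\delta_\emptyset F=F$. Separating the terms that contain $i$ from the others gives
\begin{equation}\label{eq:diff}
\delta_{S\cup i}F(T)=\delta_SF(T\cup i)-\delta_SF(T)\qquad (i\notin S\cup T).
\end{equation}
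The \emph{unanimity function} $u_T$ has $u_T(A)=1$ if $T\subseteq A$, and $u_T(A)=0$ otherwise. Its multiples $c\,u_T$ are the \emph{interaction functions}.

Let $\G$ be either the space of functions with $F(\emptyset)=0$ or the space of all functions. Our proof is the same for both. An \emph{interaction index} $\phi$ assigns a real number $\phi_S(F)$ to each $F\in\G$ and each $S\subseteq N$ with $1\le s\le k$.

\subsection{Our Results}

\begin{itemize}
\item We prove the characterization of~\cite{DSA} for all $n$ and $k$ (Section~\ref{sec:axioms}). One identity, Equation~\eqref{eq:taylor}, supplies both efficiency and the expansion on which uniqueness rests.
\item We include short proofs of the other two theorems of~\cite{DSA}: the closed form (Section~\ref{sec:index}) and the link to the Taylor series (Section~\ref{sec:series}). These use standard arguments, and the main proof does not depend on them.
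\end{itemize}

\section{Shapley-Taylor Indices}\label{sec:index}

\subsection{Shapley Value}

Given an ordering $\pi$ of $N$, let $\pi^i$ be the set of features that come before $i$. The Shapley value of $i$ is the mean of $\delta_iF(\pi^i)$ over all orderings. It is efficient because, for each ordering, these marginals telescope:
\[
F(N)=F(\emptyset)+\sum_{i\in N}\delta_iF(\pi^i).
\]

\subsection{Definition of Shapley-Taylor Indices}

Let $\pi^S$ be the set of features that come before every member of $S$. In particular, $\pi^\emptyset=N$. The Shapley-Taylor index~\cite{DSA} is
\begin{equation}\label{eq:def}
\I_S(F)=
\begin{cases}
\delta_SF(\emptyset) & \text{if } s<k,\\
\mathbb{E}_\pi\,\delta_SF(\pi^S) & \text{if } s=k,
\end{cases}
\end{equation}
where $\pi$ is a uniformly random ordering. Some authors use the following closed form as the definition. The appendix shows that the two agree.

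\begin{theorem}[\cite{DSA}]\label{thm:closed}
If $s=k$, then
\[
\I_S(F)=\frac kn\sum_{T\subseteq N\setminus S}\binom{n-1}{t}^{-1}\delta_SF(T).
\]
\end{theorem}

\section{Axiomatization of the Shapley-Taylor Index}\label{sec:axioms}

The axioms for an interaction index $\phi$ are as follows.

\begin{enumerate}
\item \textbf{Linearity.} Each $\phi_S$ is linear on $\G$.
\item \textbf{Dummy.} If $\delta_iF$ is a constant $c$, then $\phi_i(F)=c$, and $\phi_S(F)=0$ whenever $i\in S$ and $s\ge2$.
\item \textbf{Symmetry.} For every permutation $\sigma$ of $N$, we have $\phi_{\sigma S}(\sigma F)=\phi_S(F)$, where $(\sigma F)(\sigma A)=F(A)$.
\item \textbf{Efficiency.} $\sum_{1\le s\le k}\phi_S(F)=F(N)-F(\emptyset)$.
\item \textbf{Interaction distribution.} $\phi_S(c\,u_T)=0$ whenever $S\subsetneq T$ and $s<k$.
\end{enumerate}

When $F(\emptyset)=0$, these are the axioms of~\cite{DSA}. Remark~\ref{rem:conventions} discusses the conventions.

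\begin{theorem}[\cite{DSA}]\label{thm:main}
An interaction index satisfies Axioms 1--5 if and only if it is the Shapley-Taylor index.
\end{theorem}

Propositions~\ref{prop:easy} and~\ref{prop:taylor} show that $\I$ satisfies the axioms. Proposition~\ref{prop:unique} shows that no other index does.

\begin{proposition}\label{prop:easy}
$\I$ satisfies linearity, dummy, symmetry and interaction distribution.
\end{proposition}

\begin{proof}
Definition~\eqref{eq:def} is linear in $F$. It is symmetric because a relabeled uniform ordering is still uniform. If $\delta_iF$ is a constant $c$, then $\I_i(F)=c$, and by~\eqref{eq:diff} every higher derivative involving $i$ is zero. Finally, $\delta_SF(\emptyset)$ involves only the values of $F$ on subsets of $S$. These all vanish if $F=c\,u_T$ and $S\subsetneq T$.
\end{proof}

\begin{proposition}\label{prop:taylor}
For every $F:2^N\to\mathbb{R}$, every ordering $\pi$ and every integer $j\ge0$,
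\begin{equation}\label{eq:taylor}
F(N)=\sum_{s<j}\delta_SF(\emptyset)+\sum_{s=j}\delta_SF(\pi^S),
\end{equation}
where $S$ ranges over the subsets of $N$. In particular, $\I$ satisfies efficiency.
\end{proposition}

\begin{proof}
For $j=0$ both sides are $F(N)$. Given $S$, build up $\pi^S$ from $\emptyset$ one feature at a time, in the order $\pi$. When $i$ is added, the features already present form $\pi^i=\pi^{S\cup i}$. So by~\eqref{eq:diff},
\begin{equation}\label{eq:step}
\delta_SF(\pi^S)=\delta_SF(\emptyset)+\sum_{i\in\pi^S}\delta_{S\cup i}F(\pi^{S\cup i}).
\end{equation}
Substitute this into the last sum of~\eqref{eq:taylor}. Each set of size $j+1$ occurs as $S\cup i$ exactly once, namely with $i$ its first element. The result is therefore~\eqref{eq:taylor} for $j+1$.

For efficiency, take $j=k$, subtract the term $F(\emptyset)$ and average over $\pi$.
\end{proof}

\begin{proposition}\label{prop:unique}
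At most one interaction index satisfies Axioms 1--5.
\end{proposition}

\begin{proof}
Apply~\eqref{eq:taylor} with a subset $A$ in place of $N$ and with $j=n+1$. The last sum is empty, so $F(A)=\sum_{T\subseteq A}\delta_TF(\emptyset)$. In other words,
\[
F=\sum_{T\subseteq N}\delta_TF(\emptyset)\,u_T ,
\]
and every summand lies in $\G$ if $F$ does. By linearity, it suffices to show that the axioms determine each $\phi_S(c\,u_T)$.

Features outside $T$ have zero marginals, so the dummy axiom gives zero to every $S\not\subseteq T$. This settles $T=\emptyset$. For $T\ne\emptyset$, interaction distribution gives zero to every subset of $T$ of size less than $\min(k,t)$. Only the subsets of $T$ of size $\min(k,t)$ remain. Permuting the members of $T$ fixes $c\,u_T$ and can carry any of these subsets to any other. By symmetry and efficiency, they share $c$ equally.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

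\begin{remark}\label{rem:conventions}
The dummy axiom is printed in~\cite{DSA} without the condition $s\ge2$, which is needed for its two clauses to be consistent. Its hypothesis is written there as $\delta_iF\equiv F(i)$. This implies $F(\emptyset)=0$, and for such functions it is equivalent to ours. The proof in~\cite{DSA} also works with $F(\emptyset)=0$, since its basis omits $u_\emptyset$. On that space it makes no difference whether $S=\emptyset$ receives a share, because Axioms 1 and 5 force that share to be zero.

On the space of all functions, the dummy axiom has to say something about the case $F(\emptyset)\neq0$, as ours does. Otherwise, for $k\ge2$, one could add $(n-1)F(\emptyset)$ to each singleton and $-2F(\emptyset)$ to each pair without violating any axiom.
\end{remark}

\subsection{Connection to Taylor Series}\label{sec:series}

Equation~\eqref{eq:taylor} is itself a Taylor formula. It has derivatives of order below $j$ at the base point, and a remainder made of derivatives of order $j$ at intermediate points. Averaging over orderings turns this remainder into the usual integral remainder for Owen's multilinear extension~\cite{Owen},
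\[
f(x)=\sum_{A\subseteq N}F(A)\prod_{i\in A}x_i\prod_{i\notin A}(1-x_i).
\]
Write $\partial_S$ for the mixed partial derivative in the variables of $S$.

\begin{theorem}[\cite{DSA}]\label{thm:series}
If $s<k$, then $\I_S(F)=\partial_Sf(0,\dots,0)$. If $s=k$, then
\[
\I_S(F)=\int_0^1k(1-z)^{k-1}\,\partial_Sf(z,\dots,z)\,dz .
\]
\end{theorem}

The proof is in the appendix.

\section{Comparison with Earlier Proofs}\label{sec:comparison}

\subsection{Three Features}

Take $k=2$ and the ordering $(1,2,3)$. Telescoping once gives the marginals used by the Shapley value. Telescoping each marginal again gives the terms of the Shapley-Taylor index:
\begin{align*}
F(N)-F(\emptyset)
&=\delta_1F(\emptyset)+\delta_2F(\{1\})+\delta_3F(\{1,2\})\\
&=\delta_1F(\emptyset)+\bigl[\delta_2F(\emptyset)+\delta_{\{1,2\}}F(\emptyset)\bigr]\\
&\qquad+\bigl[\delta_3F(\emptyset)+\delta_{\{1,3\}}F(\emptyset)+\delta_{\{2,3\}}F(\{1\})\bigr].
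\end{align*}
The general proof of efficiency contains nothing beyond this computation.

\subsection{What the Proof Removes}

The efficiency proof in~\cite{DSA} has four parts. It reduces to the unanimity basis, and it states a lemma on the vanishing of $\delta_Su_T(W)$. It then splits into cases by comparing $t$ and $s$ with $k$. In the main case, it shows that the last $k$ elements of $T$ receive the whole share and rules out the other sets in two subcases. Equation~\eqref{eq:step} replaces all four parts. It also proves that the unanimity functions span, a fact that~\cite{DSA} quotes.

Two other routes to efficiency are available. One starts from the dividend form~\cite{Hamilton,Ren,Lundstrom}, in which efficiency follows from M\"obius inversion. To obtain Theorem~\ref{thm:main}, one must then identify that form with the index. This takes either the evaluation on unanimity functions just described or a binomial summation, which the appendix of~\cite{DSA} carries out with Beta integrals. The other route combines Theorem~\ref{thm:series} with Taylor's theorem, and so needs the multilinear extension and calculus. Our argument works on the definition directly and needs no second representation of the index.

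The remaining steps are not new. Proposition~\ref{prop:easy} is the direct check made in~\cite{DSA}. The second paragraph of the proof of Proposition~\ref{prop:unique} is Shapley's argument as adapted there, with the cases merged through $\min(k,t)$.

\begin{thebibliography}{99}

\bibitem{Meta}
{\sc Baniecki, H., Biecek, P., and Fumagalli, F.}
The metagame of interpretability and meta-attributions.
arXiv:2605.06295 (2026).

\bibitem{DSA}
{\sc Dhamdhere, K., Sundararajan, M., and Agarwal, A.}
The Shapley Taylor interaction index.
arXiv:1902.05622 (2019); also in \emph{ICML} (2020).

\bibitem{SHAPIQ}
{\sc Fumagalli, F., Muschalik, M., Kolpaczki, P., H\"ullermeier, E., and Hammer, B.}
SHAP-IQ: Unified approximation of any-order Shapley interactions.
arXiv:2303.01179 (2023).

\bibitem{GR}
{\sc Grabisch, M., and Roubens, M.}
An axiomatic approach to the concept of interaction among players in cooperative games.
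\emph{International Journal of Game Theory 28} (1999), 547--565.

\bibitem{Hamilton}
{\sc Hamilton, M., Lundberg, S., Fu, S., Zhang, L., and Freeman, W.~T.}
Axiomatic explanations for visual search, retrieval, and similarity learning.
arXiv:2103.00370 (2021).

\bibitem{Lundstrom}
{\sc Lundstrom, D., and Razaviyayn, M.}
Distributing synergy functions: Unifying game-theoretic interaction methods for machine-learning explainability.
arXiv:2305.03100 (2023).

\bibitem{Owen}
{\sc Owen, G.}
Multilinear extensions of games.
\emph{Management Science 18} (1972), 64--79.

\bibitem{Ren}
{\sc Ren, J., Zhou, Z., Chen, Q., and Zhang, Q.}
Can we faithfully represent masked states to compute Shapley values on a DNN?
arXiv:2105.10719 (2021).

\bibitem{Shapley}
{\sc Shapley, L.~S.}
A value for $n$-person games.
In \emph{Contributions to the Theory of Games II} (1953), 307--317.

\bibitem{Tsai}
{\sc Tsai, C.-P., Yeh, C.-K., and Ravikumar, P.}
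Faith-Shap: The faithful Shapley interaction index.
arXiv:2203.00870 (2022).

\bibitem{Weber}
{\sc Weber, R.~J.}
Probabilistic values for games.
In \emph{The Shapley Value}, A.~E. Roth, Ed., Cambridge University Press (1988), 101--119.

\end{thebibliography}

\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:closed}}

This is the usual count for the Shapley value. An ordering has $\pi^S=T$ exactly when it lists $T$, then one of the $k$ members of $S$, and then everything else. Hence, for $T\subseteq N\setminus S$,
\[
\Pr[\pi^S=T]=\frac{t!\,k\,(n-t-1)!}{n!}=\frac kn\binom{n-1}{t}^{-1}.
\]
Substituting into~\eqref{eq:def} gives the formula. \qed

\subsection{Proof of Theorem~\ref{thm:series}}

We extend the probabilistic reading of Owen's formula~\cite{Owen}, which is the case $k=1$. Differentiating $f$ term by term gives
\[
\partial_Sf(z,\dots,z)=\sum_{T\subseteq N\setminus S}z^t(1-z)^{n-s-t}\,\delta_SF(T).
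\]
At $z=0$ this equals $\delta_SF(\emptyset)$, which proves the first claim.

Now let $s=k$, and generate $\pi$ by giving the features independent uniform arrival times in $[0,1]$. The first arrival time in $S$ has density $k(1-z)^{k-1}$. Given that this time is $z$, each feature outside $S$ belongs to $\pi^S$ independently with probability $z$. The conditional mean of $\delta_SF(\pi^S)$ is therefore $\partial_Sf(z,\dots,z)$. Integrating over $z$ proves the second claim. \qed

\end{document}
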